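# A pigeonhole proof of Shelah's theorem on chains modulo flat ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $\mu^+<\kappa\le\theta$, $\operatorname{cf}([\theta]^\mu,\subseteq)\le\theta$ and $\gamma<\theta^+$, then ${}^\kappa\gamma$ contains no sequence of length $\theta^+$ increasing modulo $[\kappa]^{<\mu}$. We give a direct proof by the pigeonhole principle. It dispenses with the rounded functions and the club dichotomy on which the earlier proofs rest. A small variation also proves Inamdar's extension to chains of sets.

## 1. The theorem and its earlier proofs

We work in ZFC. The letters $\mu,\kappa,\theta,\lambda,\nu,\rho$ denote infinite cardinals. For an ideal $J$ on $\kappa$ and ordinal-valued functions $f,g$ on $\kappa$, write $f<_Jg$ if $\{i<\kappa:f(i)\ge g(i)\}\in J$. The image of $I$ under $f$ is $f[I]$.

**Theorem 1** (Shelah [5, Theorem 4]). *Assume $\mu^+<\kappa\le\theta$ and $\operatorname{cf}([\theta]^\mu,\subseteq)\le\theta$. Let $\gamma<\theta^+$ and $J=[\kappa]^{<\mu}$. Then there is no $<_J$-increasing sequence $\langle f_\alpha:\alpha<\theta^+\rangle$ in ${}^\kappa\gamma$. Equivalently, $\operatorname{Depth}({}^\kappa\gamma,<_J)\le\theta$.*

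For example, ${}^{\omega_3}\omega_3$ contains no $\omega_4$-sequence increasing modulo countable sets. The hypothesis $\mu^+<\kappa$ cannot be weakened to $\mu<\kappa$: Koszmider [4] showed that, consistently, ${}^{\omega_1}\omega_1$ contains an $\omega_2$-sequence increasing modulo finite sets.

**Earlier proofs.** I know of three treatments. Besides Shelah's, there is Džamonja's exposition of the case ${}^{\omega_2}\omega_2$ modulo finite [2, Theorem 2.5]. There is also Inamdar's paper [3], which recasts the argument in terms of convex equivalence relations and extends it to chains of sets and to further cardinals. All three use the following method.

1. For each set $s$ in a suitable family, round the functions up into $s$ by putting $f^s_\alpha(i)=\min((s\cup\{\gamma\})\setminus f_\alpha(i))$.
2. For each $s$ and each of a family of small sets $I$ of coordinates, find a club on which the functions $f^s_\alpha\restriction I$ are either all equal or pairwise different modulo $J$. Intersect these clubs.
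3. Take $\mu^+$ indices from the intersection, and find an $I$ on which the corresponding functions increase pointwise.
4. Find an $s$ for which the "all equal" alternative fails on $I$.
5. Convert the differences between rounded functions into $\mu^+$ distinct points of $I\times s$, a set of size $\mu$.

**What is new.** The proof below has no rounded functions, equivalence relations, clubs or alternatives to exclude. That machinery serves to produce points of $I\times s$ lying between consecutive selected functions. We observe that *the unselected members of the chain already supply such points*. To use them, we choose a single set $s_I$ for each $I$ before selecting any functions, and then leave large gaps between the functions we select.

The choice of $I$ in item 3 and the count of $I\times s$ are retained from Shelah. Sandwiching members of a chain between pointwise increasing functions is a familiar device in pcf theory; see [1]. The proof uses no result from any of these sources.

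## 2. Proof of Theorem 1

Suppose $\langle f_\alpha:\alpha<\theta^+\rangle$ is $<_J$-increasing. Since $|\gamma|\le\theta$, there is a cofinal family $\mathcal S\subseteq[\gamma]^{\le\mu}$ of size at most $\theta$. Partition $\kappa$ into $\kappa$ *blocks*, each of size $\mu$.

For a block $I$, each of the sets $f_\beta[I]$, $\beta<\theta^+$, is contained in a member of $\mathcal S$. By the pigeonhole principle, there is $s_I\in\mathcal S$ such that
$$X_I=\{\beta<\theta^+ : f_\beta[I]\subseteq s_I\}$$
is unbounded in $\theta^+$. As $\theta^+$ is regular and exceeds $\kappa$ and $\mu^+$, we can recursively choose an increasing sequence $\langle\alpha_\varepsilon:\varepsilon<\mu^+\rangle$ in $\theta^+$ such that every open interval $(\alpha_\varepsilon,\alpha_{\varepsilon+1})$ meets every $X_I$.

For each pair $\varepsilon<\zeta<\mu^+$, the inequality $f_{\alpha_\varepsilon}(i)<f_{\alpha_\zeta}(i)$ fails at fewer than $\mu$ coordinates $i$. This makes at most $\mu^+<\kappa$ coordinates in all, so some block $I$ contains none of them. Thus
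$$\langle f_{\alpha_\varepsilon}(i):\varepsilon<\mu^+\rangle\ \text{ is increasing for every } i\in I. \tag{1}$$

Given $\varepsilon<\mu^+$, pick $\beta\in X_I\cap(\alpha_\varepsilon,\alpha_{\varepsilon+1})$. Since $f_{\alpha_\varepsilon}<_Jf_\beta<_Jf_{\alpha_{\varepsilon+1}}$ and $I\notin J$, some $i\in I$ satisfies
$$f_{\alpha_\varepsilon}(i)<f_\beta(i)<f_{\alpha_{\varepsilon+1}}(i). \tag{2}$$
Assign to $\varepsilon$ the point $(i,f_\beta(i))\in I\times s_I$. By (1) and (2), this point determines $\varepsilon$. Hence $\mu^+\le|I\times s_I|\le\mu$, a contradiction. ∎

## 3. Extensions

The proof of Theorem 1 is complete, and it did not require any of $\mu,\kappa,\theta$ to be regular. This section shows that the shorter argument also handles the principal known extensions.

### Other ideals

Shelah also states a version for general ideals [5, Theorem 5]. Our proof gives it in the following form.

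*Let $J$ be an ideal on $\kappa$. Suppose we are given at most $\kappa$ sets in $[\kappa]^\mu\setminus J$ such that the union of any $\mu^+$ members of $J$ misses one of them. If $\lambda$ is regular and exceeds both $\kappa$ and $\operatorname{cf}([\gamma]^{\le\mu},\subseteq)$, then ${}^\kappa\gamma$ contains no $<_J$-increasing $\lambda$-sequence.*

Indeed, use the given sets as the blocks and replace $\theta^+$ by $\lambda$. The recursion is possible because $\kappa<\lambda$ and $\mu^+\le\lambda$. A block satisfying (1) exists by hypothesis, and the rest is unchanged.

### Weakly increasing chains and chains of sets

Following Inamdar [3], let $\mathrm m(\nu,\rho,\mu)$ be the least size of a family $\mathcal B\subseteq[\nu]^{\le\mu}$ such that every subset of $\nu$ of size at least $\rho$ meets some member of $\mathcal B$ in $\mu$ points. For $\mu\le\rho\le\nu$, this number is at most $\operatorname{cf}([\nu]^\mu,\subseteq)$. The idea of using these meeting numbers to bound chains is Inamdar's.

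Since we never round, the functions may take values in any partial order.

**Theorem 2.** *Suppose $\mu^+<\rho\le\kappa\le\nu<\lambda$, where $\lambda$ is regular and $\mathrm m(\nu,\rho,\mu)<\lambda$. Let $P$ be a partial order of size at most $\nu$. There is no sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in ${}^\kappa P$ such that:*

*(a) for all $\alpha<\beta$, we have $f_\alpha(i)\le f_\beta(i)$ for all but fewer than $\mu$ coordinates $i$;*

*(b) for all $\beta$, we have $f_\beta(i)<f_{\beta+1}(i)$ for at least $\rho$ coordinates $i$.*

*Proof.* Suppose there is such a sequence, and put
$$D_\beta=\{(i,f_\beta(i)) : f_\beta(i)<f_{\beta+1}(i)\}.$$
This set has at least $\rho$ points, and their first coordinates are distinct. Since $|\kappa\times P|\le\nu$, there is a family $\mathcal B\subseteq[\kappa\times P]^{\le\mu}$ of size less than $\lambda$ such that every subset of $\kappa\times P$ of size at least $\rho$ meets some member in $\mu$ points.

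This time we choose the blocks recursively. For $\eta<\mu^{++}$ we find $T_\eta\in[\kappa\times P]^{\le\mu}$, with pairwise disjoint projections $I_\eta\subseteq\kappa$, such that
$$X_\eta=\{\beta<\lambda : |D_\beta\cap T_\eta|=\mu\}$$
is unbounded in $\lambda$. At stage $\eta$, the set $U=\bigcup_{\xi<\eta}I_\xi$ has size at most $\mu^+<\rho$. So each $D_\beta\setminus(U\times P)$ has size at least $\rho$, and meets a member of $\mathcal B$ in $\mu$ points. A single $B\in\mathcal B$ works for unboundedly many $\beta$. Put $T_\eta=B\setminus(U\times P)$.

As $\mu^{++}<\lambda$, we can choose an increasing sequence $\langle\alpha_\varepsilon:\varepsilon<\mu^+\rangle$ in $\lambda$ such that every interval $(\alpha_\varepsilon,\alpha_{\varepsilon+1})$ meets every $X_\eta$. The exceptional sets in (a) for pairs from this sequence contain at most $\mu^+$ coordinates in all. Fix $\eta$ such that $I_\eta$ contains none of them.

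Given $\varepsilon<\mu^+$, pick $\beta\in X_\eta\cap(\alpha_\varepsilon,\alpha_{\varepsilon+1})$. By (a), one of the $\mu$ points $(i,p)\in D_\beta\cap T_\eta$ satisfies
$$f_{\alpha_\varepsilon}(i)\le f_\beta(i)=p<f_{\beta+1}(i)\le f_{\alpha_{\varepsilon+1}}(i).$$
If the same point served for two indices $\varepsilon<\zeta$, we would have $p<f_{\alpha_{\varepsilon+1}}(i)\le f_{\alpha_\zeta}(i)\le p$. Hence $\mu^+\le|T_\eta|\le\mu$, a contradiction. ∎

Take $\rho=\kappa=\nu=\mu^{++}$ and $\lambda=\mu^{+++}$. The hypothesis on $\mathrm m$ then holds by the standard equality $\operatorname{cf}([\mu^{++}]^\mu,\subseteq)=\mu^{++}$. With $P=\mu^{++}$, Theorem 2 gives Inamdar's Theorem A in [3]. Applied to characteristic functions, it gives his result on sets.

**Corollary 3** (Inamdar [3]). *There is no sequence $\langle A_\alpha:\alpha<\mu^{+++}\rangle$ of subsets of $\mu^{++}$ such that $|A_\alpha\setminus A_\beta|<\mu$ and $|A_\beta\setminus A_\alpha|=\mu^{++}$ whenever $\alpha<\beta$.*

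## References

Theorem numbers refer to the arXiv versions.

[1] U. Abraham and M. Magidor, *Cardinal arithmetic*, in: Handbook of Set Theory, Springer, 2010, 1149–1227.

[2] M. Džamonja, *Are all natural numbers the same?*, arXiv:2011.11425.

[3] T. Inamdar, *On strong chains of sets and functions*, arXiv:2210.01505.

[4] P. Koszmider, *On strong chains of uncountable functions*, Israel J. Math. 118 (2000), 289–315.

[5] S. Shelah, *On long increasing chains modulo flat ideals*, Math. Log. Q. 56 (2010), 397–399; arXiv:0705.4130.
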